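\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\dnu}{\partial_{\nu_A}}
\newcommand{\re}{\operatorname{Re}}

\title[Inverse source problems by rapidly decaying data]
{A short proof of uniqueness for inverse source problems for
fractional diffusion-wave equations by rapidly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a fractional diffusion-wave equation with a source $\mu(t)f(x)$
that is switched off after a finite time. Yamamoto proved that the source
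vanishes if the solution in a subdomain, or its flux through a subboundary,
decays faster than every power of $t$. We give a short proof, valid for all
$f\in L^2(\Omega)$, which uses neither Mittag-Leffler functions nor
eigenvalue asymptotics. The decay makes the Laplace transform of the data
smooth at the origin. This forces the observed resolvent to be invariant
under the rotation by the angle $2\pi\alpha$, where $\alpha$ is the order
of the equation. Since its poles lie on one ray, it has none.
\end{abstract}

\maketitle

\section{Introduction}

We work in a bounded connected open set $\Omega\subset\R^d$ whose boundary
is smooth, with outer unit normal $\nu=(\nu_1,\dots,\nu_d)$, and we fix an
order
$$
\alpha\in(0,1)\cup(1,2).
$$
The elliptic operator and its conormal derivative are
\begin{equation}\label{A}
Av=-\sum_{i,j=1}^d\partial_i(a_{ij}\partial_jv)-cv,\qquad
\dnu v=\sum_{i,j=1}^d a_{ij}(\partial_jv)\nu_i .
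\end{equation}
The coefficients $a_{ij}\in C^1(\overline\Omega)$ and
$c\in C(\overline\Omega)$ are real, $c\le0$, and the matrix $(a_{ij})$ is
symmetric and positive definite on $\overline\Omega$. Our subject is the
problem
\begin{equation}\label{ibvp}
\left\{
\begin{aligned}
&\partial_t^\alpha u=-Au+\mu(t)f(x) &&\text{in }\Omega\times(0,\infty),\\
&u=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}
\right.
\end{equation}
with zero initial values. Here $\partial_t^\alpha$ is the Caputo derivative,
in a sense made precise below.

Equation \eqref{ibvp} is a model of anomalous diffusion (Metzler and Klafter
\cite{MK}), for example of a pollutant released in an accident. Measurements
then typically begin after the release has ended. Given a non-empty open set
$\omega\subset\Omega$ and a non-empty relatively open set
$\gamma\subset\partial\Omega$, one is led to ask:
{\it is a non-zero source always visible in the large-time behavior of
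$u|_\omega$, or of $\dnu u|_\gamma$?}

For data recorded from $t=0$ on, see the survey by Liu, Li and Yamamoto
\cite{LLY}. Kian, Liu and Yamamoto \cite{KLY} treated interior data recorded
later, assuming that $f=0$ in $\omega$. The question above was answered by
Yamamoto \cite{Y}: the data of a non-zero source cannot decay faster than
every power of $t$. His proof writes $u$ as a series of Mittag-Leffler
functions, expands each term as $t\to\infty$, and eliminates the resulting
coefficients one by one. Loreti, Sforza and Yamamoto \cite{LSY} applied the
same method with unknown initial values.

Independently, Janno and Kian \cite{JK} treated boundary data which vanish
exactly on a time interval. In that case the Laplace transform of the data
is an entire function, and they compare its values on the two sides of the
negative axis. This argument does not apply directly to rapidly decaying
data, because the Laplace integral of a function such as $e^{-\sqrt t}$
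diverges at every point of the open left half-plane. Recently Ashurov and
Yamamoto \cite{AY} compared exponents in expansions of the Laplace transform
at the origin, in order to determine $\mu$ and an irrational order from data
for all $t>0$.

The aim of this article is a short proof of the theorem of \cite{Y}. The
point is that one-sided smoothness of the Laplace transform at the origin
already yields the rotation symmetry which underlies \cite{JK}. From
\cite{JK} we take the use of the Laplace transform and the final step of
reading off residues. The role of the indices $k$ with $\alpha k\notin\Z$
appears in both \cite{Y} and \cite{JK}, and our look at the origin is in the
spirit of \cite{AY}.

\medskip

We now fix the framework, which is that of \cite{Y}. Function spaces are
complex, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. On the domain
$\D(A)=H^2(\Omega)\cap H^1_0(\Omega)$, the operator $A$ is self-adjoint and
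positive, with compact inverse. We give $\D(A)$ the Hilbert norm $\|Av\|$,
which is equivalent to the norm of $H^2(\Omega)$. The distinct eigenvalues
of $A$ are $0<\la_1<\la_2<\cdots\to\infty$, and the orthogonal projections
$P_n$ onto the eigenspaces satisfy $f=\sum_nP_nf$ for $f\in L^2(\Omega)$.
Like \cite{Y}, we use the classical unique continuation property for
elliptic equations (e.g., \cite{ARRV}, \cite[Chapter 3]{Is}):
\begin{equation}\label{uc}
\begin{gathered}
\text{if $v\in\D(A)$, $Av=\la_nv$, and either $v|_\omega=0$ or
$\dnu v|_\gamma=0$,}\\
\text{then $v=0$ in $\Omega$.}
\end{gathered}
\end{equation}

Let
$$
J^\alpha w(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}w(\tau)\,d\tau .
$$
As in \cite{KRY} and \cite{Y}, the derivative $\partial_t^\alpha$ is the
inverse of $J^\alpha$, and the zero initial values are encoded in its domain
$H_\alpha(0,T)=J^\alpha L^2(0,T)$. Thus $u$ solves \eqref{ibvp} in the class
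$L^2(0,T;\D(A))\cap H_\alpha(0,T;L^2(\Omega))$ for all $T>0$ if and only if
\begin{equation}\label{sol}
u\in L^2(0,T;\D(A))\ \text{ for all }T>0,\qquad u=J^\alpha(\mu f-Au).
\end{equation}
The source acts until a time $t_0>0$:
\begin{equation}\label{mu}
\mu\in L^2(0,\infty),\qquad \mu(t)=0\quad\text{for }t>t_0 .
\end{equation}

\begin{theorem}\label{thm}
Let $\alpha\in(0,1)\cup(1,2)$ and $f\in L^2(\Omega)$, let $\mu$ satisfy
\eqref{mu}, and let $u$ be the solution of \eqref{sol}. Suppose that one of
the following holds as $t\to\infty$:
\begin{enumerate}
\item[(i)] $\|u(\cdot,t)\|_{L^2(\omega)}=O(t^{-p})$ for every $p\in\N$;
\item[(ii)] $\|\dnu u(\cdot,t)\|_{L^2(\gamma)}=O(t^{-p})$ for every $p\in\N$.
\end{enumerate}
Then at least one of the factors $\mu$ and $f$ vanishes almost everywhere.
\end{theorem}

This contains Theorem 1 of \cite{Y}, which assumes in addition that
$f\in\D(A^\sigma)$, with $\sigma>\max\{1,\frac d2-2\}$ in case (i) and
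$\sigma>\max\{1,\frac d2-\frac14\}$ in case (ii). As in \cite{Y}, analyticity
in time gives a consequence for finite observation intervals. Versions of it
with $f\in L^2(\Omega)$ are found in \cite{JK} and \cite{LSY}.

\begin{corollary}\label{cor}
Let $\alpha$, $f$, $\mu$ and $u$ be as in the first sentence of
Theorem \ref{thm}, and let $T_0>t_0$. If $u=0$ in $\omega\times(t_0,T_0)$,
or if $\dnu u=0$ on $\gamma\times(t_0,T_0)$, then $\mu$ or $f$ vanishes
almost everywhere.
\end{corollary}

Section 2 computes the Laplace transform of $u$ and proves a proposition on
meromorphic functions. Theorem \ref{thm} follows in Section 3, and
Corollary \ref{cor} in Section 4. Section 5 compares the proof with the
original one and records what else it gives.

\section{Key proposition}

We write $\wh w(s)=\int_0^\infty e^{-st}w(t)\,dt$, and $s^\alpha$ is the
principal power. We recall the Paley--Wiener theorem
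\cite[Theorem 1.8.3]{ABHN}: for a Hilbert space $X$, the map
$w\mapsto\wh w$ is a bijection from $L^2(0,\infty;X)$ onto the Hardy space
of holomorphic functions $U:\{\re s>0\}\to X$ with
$\sup_{\xi>0}\int_\R\|U(\xi+i\eta)\|_X^2\,d\eta<\infty$.

For $f\in L^2(\Omega)$, put
\begin{equation}\label{R}
R(z)=(A+z)^{-1}f=\sum_{n=1}^\infty\frac{P_nf}{\la_n+z}.
\end{equation}
The terms are orthogonal in $\D(A)$, and $|\la_n/(\la_n+z)|\le2$ once
$\la_n\ge2|z|$. Hence the tails of the series tend to $0$ in $\D(A)$,
uniformly for bounded $z$. So $R$ is a $\D(A)$-valued meromorphic function
on $\C$, whose only possible poles are the points $-\la_n$, with residues
$P_nf$. If $0<\theta<\pi$ and $|\arg z|\le\theta$, then
$|\la_n+z|^2\ge\la_n^2+2\la_n|z|\cos\theta+|z|^2\ge\la_n^2\sin^2\theta$.
Therefore
\begin{equation}\label{bound}
\|AR(z)\|\le\frac{\|f\|}{\sin\theta}\qquad\text{for }|\arg z|\le\theta .
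\end{equation}

The first lemma is standard, and for $\alpha=1$ its method goes back to
de Simon \cite{dS}. We include the proof so that nothing about fractional
equations has to be quoted.

\begin{lemma}\label{lem}
For $f\in L^2(\Omega)$ and $\mu\in L^2(0,\infty)$, problem \eqref{sol} has
exactly one solution. It belongs to $L^2(0,\infty;\D(A))$, and
\begin{equation}\label{lap}
\wh u(s)=\wh\mu(s)R(s^\alpha),\qquad \re s>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bound} with $\theta=\alpha\pi/2$, the $\D(A)$-valued function
$R(s^\alpha)$ is bounded and holomorphic for $\re s>0$. Its product with
$\wh\mu$ is thus in the Hardy space, so \eqref{lap} defines a function
$u\in L^2(0,\infty;\D(A))$. By \eqref{R} we have
$\wh u=s^{-\alpha}(\wh\mu f-A\wh u)$. Since $s^{-\alpha}$ is the Laplace
transform of $t^{\alpha-1}/\Gamma(\alpha)$, this is the transform of the
equation in \eqref{sol}, and so $u$ is a solution.

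If $w$ is the difference of two solutions, then
$P_nw=-\la_nJ^\alpha P_nw$, and by iteration
$P_nw=(-\la_n)^kJ^{k\alpha}P_nw$ for all $k\in\N$. By Young's inequality,
the norm of $\la_n^kJ^{k\alpha}$ on $L^2(0,T;L^2(\Omega))$ is at most
$(\la_nT^\alpha)^k/\Gamma(k\alpha+1)$, which tends to $0$ as $k\to\infty$.
Hence $P_nw=0$ for every $n$, that is, $w=0$.
\end{proof}

The key proposition rests on the fact that a smooth function cannot vanish
to a fractional order.

\begin{proposition}\label{prop}
Let $\alpha>0$ not be an integer. Let $F$ be a meromorphic function on $\C$
with values in a Banach space, all of whose poles lie in $(-\infty,0)$. Let
$M\not\equiv0$ be a scalar holomorphic function in a disc centered at $0$.
If $s\mapsto M(s)F(s^\alpha)$ is of class $C^\infty$ on $[0,\varepsilon)$
for some $\varepsilon>0$, then $F$ has no poles.
\end{proposition}

\begin{proof}
Near $0$ we write $F(z)=\sum_{k\ge0}c_kz^k$ and $M(s)=s^m(b+O(s))$, where
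$m\ge0$ is an integer and $b\ne0$. We claim that
\begin{equation}\label{claim}
c_k=0\quad\text{whenever }\alpha k\notin\Z .
\end{equation}
Otherwise, let $k$ be the least index for which \eqref{claim} fails. Then
$\sum_{j<k}c_js^{\alpha j}$ is a polynomial in $s$, so
$$
G(s):=M(s)\Bigl(F(s^\alpha)-\sum_{j<k}c_js^{\alpha j}\Bigr)
$$
is of class $C^\infty$ up to $s=0$. By Taylor's formula, as $s\downarrow0$,
either $G(s)=O(s^N)$ for all $N$, or $s^{-N}G(s)$ has a non-zero limit for
some integer $N$. Both are impossible, because
$$
\lim_{s\downarrow0}s^{-(m+\alpha k)}G(s)=bc_k\ne0
\qquad\text{and}\qquad m+\alpha k\notin\Z .
$$
This proves \eqref{claim}.

Put $q=e^{2\pi i\alpha}$. By \eqref{claim} we have $c_kq^k=c_k$ for all $k$.
Hence
\begin{equation}\label{rot}
F(qz)=F(z)
\end{equation}
near $0$, and by the identity theorem the two sides coincide as meromorphic
functions on $\C$. If $z_0<0$ were a pole of $F$, then $qz_0$ would be one
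too. But $|q|=1$ and $q\ne1$, so $qz_0\notin(-\infty,0)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $Bv=v|_\omega$ and $Y=L^2(\omega)$ in case (i), and let
$Bv=\dnu v|_\gamma$ and $Y=L^2(\gamma)$ in case (ii). The operator
$B:\D(A)\to Y$ is bounded, in case (ii) by the trace theorem. So
$F(z):=BR(z)$ is a $Y$-valued meromorphic function, whose only possible
poles are the points $-\la_n$, with residues $BP_nf$.

Assume that $\mu\not\equiv0$. Then $\wh\mu\not\equiv0$, and $\wh\mu$ is
entire by \eqref{mu}. By Lemma \ref{lem}, the data $h:=Bu$ belong to
$L^2(0,\infty;Y)$, and
\begin{equation}\label{data}
\wh h(s)=\wh\mu(s)F(s^\alpha),\qquad s>0 .
\end{equation}
The decay assumption gives $\int_0^\infty t^j\|h(t)\|_Y\,dt<\infty$ for
every $j\ge0$. Differentiating under the integral sign, we see that $\wh h$
is of class $C^\infty$ on $[0,\infty)$. By continuity, \eqref{data} also
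holds at $s=0$.

Proposition \ref{prop} with $M=\wh\mu$ now shows that $F$ has no poles.
Hence $BP_nf=0$ for every $n$. Since $AP_nf=\la_nP_nf$, the unique
continuation property \eqref{uc} yields $P_nf=0$. Therefore
$f=\sum_nP_nf=0$. \qed

\section{Proof of Corollary \ref{cor}}

\noindent{\bf First Step: analyticity for $t>t_0$.}
We use the following standard fact \cite[Theorem 2.6.1]{ABHN}. Let
$0<\delta<\pi/2$, and let $Q$ be a Banach space valued holomorphic function
in the sector $|\arg s|<\pi/2+\delta$ such that $sQ(s)$ is bounded. Then
$Q=\wh W$ on $(0,\infty)$, where $W$ is holomorphic in the sector
$|\arg t|<\delta$ and bounded in each smaller sector.

Choose $\delta$ so small that $\alpha(\pi/2+\delta)<\pi$. By \eqref{bound},
the fact applies to the $\D(A)$-valued function $Q(s)=s^{-1}R(s^\alpha)$.
Then \eqref{lap} reads $s^{-1}\wh u=\wh\mu\,\wh W$, and \eqref{mu} gives
$$
\int_0^tu(\cdot,\tau)\,d\tau=\int_0^{t_0}\mu(\tau)W(t-\tau)\,d\tau,
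\qquad t>t_0 .
$$
The right-hand side is holomorphic in the sector $|\arg(t-t_0)|<\delta$.
Differentiating, we find that $u$ agrees almost everywhere on $(t_0,\infty)$
with a real analytic $\D(A)$-valued function.

\medskip
\noindent{\bf Second Step: conclusion.}
Let $B$ be as in Section 3. The function $Bu$ is real analytic on
$(t_0,\infty)$ and vanishes on $(t_0,T_0)$. So it vanishes for all $t>t_0$,
and Theorem \ref{thm} applies. \qed

\section{Concluding remarks}

\noindent{\bf 5.1.}
The proof in \cite{Y} uses the Mittag-Leffler representation of $u$, the
asymptotic expansion of $E_{\alpha,\alpha}$ to all orders, a second
expansion in the moments of $\mu$, and the Weierstrass approximation theorem.
It then runs one induction over the powers of $t$ and another over the
eigenvalues. Weyl's law and fractional powers of $A$ are needed to sum the
series, separately for the two kinds of data.

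None of these steps occurs above. The two expansions and the first induction
are replaced by the single leading term of $G$, and the second induction by
the symmetry \eqref{rot}. No summability condition arises, because $B$ is
applied to the $\D(A)$-valued function $R$ as a whole. This is also why
$f\in L^2(\Omega)$ suffices.

\medskip
\noindent{\bf 5.2.}
In the proof of Theorem \ref{thm}, condition \eqref{mu} only ensures that
$\mu\in L^2(0,\infty)$ and that $\wh\mu$ is holomorphic near $0$. So the
theorem holds, with the same proof, whenever $e^{rt}\mu\in L^2(0,\infty)$
for some $r>0$. This covers the radioactive source $\mu(t)=e^{-\mu_0t}$ with
$\mu_0>0$, which is given as a motivation in \cite{Y} but does not satisfy
\eqref{mu}. We make no such claim for Corollary \ref{cor}.

\medskip
\noindent{\bf 5.3.}
Section 3 applies to any bounded operator $B$ from $\D(A)$ to a Banach space
which annihilates no eigenfunction of $A$. This condition is also necessary:
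if $f$ is an eigenfunction with $Bf=0$, then $Bu=0$ for every $\mu$ by
\eqref{lap}. In particular, the use of \eqref{uc} cannot be avoided.

\medskip
\noindent{\bf 5.4.}
The assumption $\alpha\ne1$ is used only once, in the form
$e^{2\pi i\alpha}\ne1$. For $\alpha=1$ the symmetry \eqref{rot} says nothing,
and Theorem \ref{thm} is false: under \eqref{mu}, the solution of the
parabolic equation decays exponentially for every $f$.

\begin{thebibliography}{99}

\bibitem{ARRV}
G. Alessandrini, L. Rondi, E. Rosset and S. Vessella,
The stability for the Cauchy problem for elliptic equations,
Inverse Problems {\bf 25} (2009), 123004.

\bibitem{ABHN}
W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander,
{\it Vector-valued Laplace Transforms and Cauchy Problems}, second edition,
Birkh\"auser, Basel, 2011.

\bibitem{AY}
R. Ashurov and M. Yamamoto,
Uniqueness in determining the temporal source factor and the fractional order
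with an unknown initial value, arXiv:2609.30794 (2026).

\bibitem{dS}
L. de Simon,
Un'applicazione della teoria degli integrali singolari allo studio delle
equazioni differenziali lineari astratte del primo ordine,
Rend. Sem. Mat. Univ. Padova {\bf 34} (1964), 205--223.

\bibitem{Is}
V. Isakov,
{\it Inverse Problems for Partial Differential Equations}, second edition,
Springer, New York, 2006.

\bibitem{JK}
J. Janno and Y. Kian,
Inverse source problem with a posteriori boundary measurement for fractional
diffusion equations,
Math. Methods Appl. Sci. {\bf 46} (2023), 15868--15882; arXiv:2207.06468.

\bibitem{KLY}
Y. Kian, Y. Liu and M. Yamamoto,
Uniqueness of inverse source problems for general evolution equations,
Commun. Contemp. Math. {\bf 25} (2023), 2250009.

\bibitem{KRY}
A. Kubica, K. Ryszewska and M. Yamamoto,
{\it Time-Fractional Differential Equations: A Theoretical Introduction},
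Springer, Singapore, 2020.

\bibitem{LLY}
Y. Liu, Z. Li and M. Yamamoto,
Inverse problems of determining sources of the fractional partial
differential equations, arXiv:1904.05501 (2019).

\bibitem{LSY}
P. Loreti, D. Sforza and M. Yamamoto,
Simultaneous determination of initial value and source term for
time-fractional wave-diffusion equations, arXiv:2307.16665 (2023).

\bibitem{MK}
R. Metzler and J. Klafter,
The random walk's guide to anomalous diffusion: a fractional dynamics
approach, Phys. Rep. {\bf 339} (2000), 1--77.

\bibitem{Y}
M. Yamamoto,
Uniqueness for inverse source problems for fractional diffusion-wave
equations by data during not acting time, arXiv:2207.04999 (2022).

\end{thebibliography}

\end{document}
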